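\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.2in, right=1.2in, bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

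\title{Low eigenvalues of the Stokes operator \\ in periodic porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behavior of the low eigenvalues $\lambda_k^\e$ of the Stokes operator in a bounded domain perforated by $\e$-periodic obstacles of size comparable to $\e$. For the Laplacian it is classical that $\lambda_k^\e-\Lambda\e^{-2}$ converges to an eigenvalue of a homogenized operator. We show that this is false for the Stokes system. For every obstacle we prove $0\le\lambda_k^\e-\Lambda\e^{-2}\le C_k\e^{-1}$, and the order $\e^{-1}$ is optimal in dimensions $d\ge3$. If the obstacles are small relative to the period and have a unique direction of least drag, then in a convex domain the second term is $\kappa/(\ell\e)$. Here $\ell$ is the length of the longest chord in the direction of the mean flow of the periodic ground state. For small obstacles with cubic symmetry the second term is bounded, and it is an eigenvalue of a Stokes system with constant coefficients.
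\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction and Main Results}

Our aim is to describe the bottom of the Stokes spectrum in a periodic porous medium as the period $\e$ tends to zero. More precisely, we study the eigenvalue problem
\begin{equation}\label{def.eigen}
\left\{
\begin{aligned}
-\Delta u+\nabla p&=\lambda u &\quad&\text{in }\Omega_\e,\\
\dv u&=0 &&\text{in }\Omega_\e,\\
u&=0 &&\text{on }\partial\Omega_\e,
\end{aligned}
\right.
\qquad\qquad \Omega_\e=\Omega\setminus\e(\Z^d+S),
\end{equation}
where $d\ge2$ and the following assumptions are in force:
\begin{itemize}
\item Container: $\Omega\subset\R^d$ is bounded, open and connected.
\item Obstacle: $S$ is the closure of a Lipschitz domain, $S\subset Y=(-\frac12,\frac12)^d$, and $Y\setminus S$ is connected.
\end{itemize}
The obstacles that are cut by $\partial\Omega$ are removed as well. We understand (\ref{def.eigen}) in the variational sense. Thus $\lambda_1^\e\le\lambda_2^\e\le\cdots$ are the min-max values of $\int|\nabla u|^2/\int|u|^2$ on
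\begin{equation*}
V_\e=\big\{u\in H^1_0(\Omega;\C^d):\ \dv u=0\text{ in }\Omega,\ \ u=0\text{ on }\e(\Z^d+S)\big\}.
\end{equation*}

The number $\lambda_1^\e$ gives the best constant in the Poincar\'e inequality for solenoidal fields in $\Omega_\e$, and the slowest rate at which an unforced Stokes flow comes to rest. Its reciprocal is the principal viscous relaxation time of the medium, which enters the permeability bounds of M. Avellaneda and S. Torquato \cite{AvellanedaTorquato91}. The stationary problem in $\Omega_\e$ leads to Darcy's law; see \cite{Tartar80}, and \cite{Shen22} for sharp rates. Darcy's law is of order zero, however, and does not resolve individual eigenvalues.

For the Dirichlet Laplacian in perforated domains, the corresponding problem was solved by M. Vanninathan \cite{Vanninathan81} in 1981 (see also \cite{OleinikShamaevYosifian92}). The answer is
\begin{equation}\label{eq.scalar}
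\lambda_k^\e=\Lambda\e^{-2}+\nu_k+o(1),
\end{equation}
where $\Lambda$ is the first periodic eigenvalue and $\nu_k$ is the $k$th eigenvalue of an elliptic operator with constant coefficients in $\Omega$. The proof divides the eigenfunction by the positive periodic ground state. It was extended to cooperative systems in \cite{AllaireCapdeboscq00}. For systems without a maximum principle, a substitute based on Bloch waves was developed in \cite{ACPSV04}; it relies on the smoothness of the first Bloch eigenvalue at its minimum. Neither method applies to (\ref{def.eigen}). There is no positive ground state, and the Bloch waves of the Stokes system are singular at zero quasimomentum, as was observed for the system without obstacles in \cite{ACFO07,AllaireGhoshVanninathan17}. The leading order $\e^{-2}$ belongs to the general theory of Bloch spectra (compare \cite{AllaireConca98}), and the principal Stokes eigenvalue in a random domain was studied at leading order in \cite{Yurinsky08}. To our knowledge, no second term was known for (\ref{def.eigen}). We will see that it need not have the form (\ref{eq.scalar}).

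To state the results, let $H$ be the space of $\Z^d$-periodic fields in $H^1_{\rm loc}(\R^d;\C^d)$ that vanish on $S$. We write $\norm{\cdot}$ for the norm of $L^2(Y)$ and $\av{u}=\int_Yu$. For $\theta\in\R^d$, put $\nabla_\theta=\nabla+i\theta$, $\dv_\theta u=\dv u+i\theta\cdot u$, and
\begin{equation}\label{def.band}
V(\theta)=\{u\in H:\dv_\theta u=0\},\qquad
\lambda(\theta)=\min_{u\in V(\theta)\setminus\{0\}}\frac{\norm{\nabla_\theta u}^2}{\norm{u}^2},\qquad
\Lambda=\inf_{\theta}\lambda(\theta).
\end{equation}
The function $\lambda$ is $2\pi\Z^d$-periodic, and we let $Y^*=[-\pi,\pi]^d$. Our first theorem needs no further assumption.

\begin{theorem}\label{thm.general}
For every $k\ge1$ there is a constant $C_k$ such that, for all small $\e$,
\begin{equation}\label{est.general}
0\le\lambda_k^\e-\Lambda\e^{-2}\le C_k\e^{-1}.
\end{equation}
\end{theorem}

We identify the second term under a condition that always holds for the Laplacian. Theorem \ref{thm.small} below verifies it for small obstacles. By a \emph{ground state} we mean a minimizer for $\lambda(0)$.

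\begin{definition}\label{def.regular}
The obstacle $S$ is called \emph{regular} if
\begin{enumerate}
\item[(i)] every ground state has nonzero mean;
\item[(ii)] there is $c_0>0$ such that $\lambda(\theta)\ge\lambda(0)+c_0|\theta|^2$ for all $\theta\in Y^*$.
\end{enumerate}
\end{definition}

If $S$ is regular, then $\Lambda=\lambda(0)$. The means of the real ground states span a subspace $E\subset\R^d$, whose dimension $r$ is the multiplicity of $\lambda(0)$. For a unit vector $e$, let $\ell_e(\Omega)$ be the supremum of the lengths of the segments in $\Omega$ parallel to $e$.

\begin{theorem}\label{thm.main}
Let $S$ be regular, let $\Omega$ be convex, and fix $k\ge1$.
\begin{enumerate}
\item[(i)] If $r=1$ and $e$ is a unit vector in $E$, then
\begin{equation}\label{eq.main1}
\lambda_k^\e=\frac{\Lambda}{\e^2}+\frac{\kappa}{\ell_e(\Omega)}\,\frac1\e+o\Big(\frac1\e\Big),
\end{equation}
where $\kappa>0$ is given by (\ref{def.kappa}) and depends only on $S$.
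\item[(ii)] If $r=d$, or if $r\ge2$ and $S=-S$, then
\begin{equation}\label{eq.main2}
\lambda_k^\e=\frac{\Lambda}{\e^2}+\nu_k+o(1),
\end{equation}
where $\nu_k$ is the $k$th eigenvalue of the problem (\ref{def.effective}) for solenoidal fields with values in $E$. For $r=d$ this is the Dirichlet problem for a Stokes system with constant coefficients in $\Omega$.
\end{enumerate}
\end{theorem}

Convexity plays a minor role; see Remark \ref{rmk.nonconvex}. Next, let $T$ be the closure of a bounded Lipschitz domain with connected complement. If $d\ge3$, the Stokes resistance matrix $R$ of $T$ is defined by
\begin{equation}\label{def.resistance}
Rp\cdot p=\min\Big\{\int_{\R^d}|\nabla U|^2:\ U\in L^{\frac{2d}{d-2}}(\R^d;\R^d),\ \dv U=0,\ U=p\text{ on }T\Big\},
\end{equation}
and $R_1\le\dots\le R_d$ denote its eigenvalues.

\begin{theorem}\label{thm.small}
Suppose that one of the following holds:
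\begin{equation*}
\text{\rm (a) } d=2;\qquad \text{\rm (b) } T=-T;\qquad \text{\rm (c) } d\ge3\text{ and }R_1<R_2.
\end{equation*}
Then there is $a_0>0$ such that $S=aT$ is regular for $0<a<a_0$, and either part {\rm (i)} or part {\rm (ii)} of Theorem \ref{thm.main} applies. In case {\rm (c)} we have $r=1$ and, as $a\to0$,
\begin{equation}\label{eq.small}
\Lambda=a^{d-2}\big(R_1+o(1)\big),\qquad \kappa=2\pi a^{\frac{d-2}{2}}\Big(\sqrt{R_2-R_1}+o(1)\Big),
\end{equation}
while $E$ tends to the eigenspace of $R_1$. If $T$ has all the symmetries of the cube $Y$, then $r=d$, and $\nu_k$ tends to the $k$th Stokes eigenvalue of $\Omega$ as $a\to0$.
\end{theorem}

We stress that $a$ is fixed when $\e\to0$, so the solid occupies a fixed fraction of the volume. Condition (c) says that $T$ has a unique direction of least drag. This is the case for a prolate spheroid in $\R^3$ (see \cite{HappelBrenner65}), and for such obstacles Theorems \ref{thm.main} and \ref{thm.small} show that (\ref{est.general}) is sharp and (\ref{eq.scalar}) is false. For spherical obstacles, on the other hand, the low spectrum is that of an effective Stokes system, shifted by $\Lambda\e^{-2}$. For large obstacles we do not claim regularity, and we prove only (\ref{est.general}) unconditionally.

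Let us explain where the order $\e^{-1}$ comes from. A field of low energy looks like a periodic ground state with a slowly varying mean flow $v$. The flow $v$ is solenoidal, and its component transverse to $E$ is penalized with weight $\e^{-2}$. If $E$ is a line, then no nonzero compactly supported solenoidal field takes its values in $E$. The fluid has to turn around, and the penalty cannot be avoided. A pattern of opposite streams of length $\ell$ and width $h$ has transverse velocity of order $h/\ell$, so its excess energy is of order
\begin{equation*}
\frac{h^2}{\e^2\ell^2}+\frac1{h^2}.
\end{equation*}
The best choice is $h\sim\sqrt{\e\ell}$, which produces the term $1/(\ell\e)$.

The proof has three ingredients. First, we remove the singularity at $\theta=0$ by splitting the constraint $\dv_\theta u=0$ into a part that is nondegenerate at $\theta=0$ and the scalar condition $\theta\cdot\av{u}=0$. Minimizing with prescribed mean under the first part alone yields a smooth $d\times d$ matrix $\fm(\theta)$. It takes the place of the first Bloch eigenvalue in the band-edge analysis of \cite{ConcaVanninathan97,BirmanSuslina04,ACPSV04}. Second, when $r=1$ the incompressibility condition turns $\fm$ into a nonlocal scalar symbol. We bound this symbol from below by means of a convolution with a compactly supported kernel at the scale $\sqrt\e$, which almost preserves the chords of $\Omega$. Third, for small obstacles we compare $V(\theta)$ with $V(0)$ through a right inverse of the divergence that is bounded independently of $a$. This replaces the diamagnetic inequality.

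Section 2 collects the facts on Bloch waves that we use, and Section 3 proves Theorem \ref{thm.general}. The matrix $\fm$ is constructed in Section 4. Theorems \ref{thm.main} and \ref{thm.small} are proved in Sections 5 and 6, respectively. A localization lemma is proved in the Appendix.

\section{Preliminaries}

This section fixes the notation and prepares the construction of test functions. The dot product on $\C^d$ is bilinear, and $\fm[p]=\fm p\cdot\bar p$ for a Hermitian matrix $\fm$. We use the Fourier transform $\widehat u(\xi)=\int u(x)e^{-i\xi\cdot x}dx$, and all integrals in the frequency variable are taken with respect to $(2\pi)^{-d}$ times Lebesgue measure. Set
\begin{equation*}
Q_\theta(u)=\norm{\nabla_\theta u}^2-\Lambda\norm{u}^2,\qquad
\cQ_\e(u)=\int_{\R^d}|\nabla u|^2-\frac{\Lambda}{\e^2}\int_{\R^d}|u|^2 .
\end{equation*}
Then $Q_\theta\ge0$ on $V(\theta)$. We will use repeatedly that, in a bounded Lipschitz domain, the divergence has a bounded right inverse from the $L^2$ functions of mean zero into $H^1_0$, with a scale invariant bound on the gradient \cite[Section III.3]{Galdi11}.

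For $u\in V_\e$, extended by zero, the Bloch transform
\begin{equation*}
\widetilde u(\xi)(y)=\e^d\sum_{z\in\Z^d}u(\e(y+z))\,e^{-i\e\xi\cdot(y+z)}
\end{equation*}
satisfies $\widetilde u(\xi)\in V(\e\xi)$ and $\av{\widetilde u(\xi)}=\widehat u(\xi)$. Parseval's identity gives
\begin{equation}\label{eq.Plancherel}
\norm{u}_{L^2(\Omega)}^2=\int_{Y^*/\e}\norm{\widetilde u(\xi)}^2\,d\xi,\qquad
\cQ_\e(u)=\frac1{\e^2}\int_{Y^*/\e}Q_{\e\xi}(\widetilde u(\xi))\,d\xi .
\end{equation}
In particular $\cQ_\e\ge0$ on $V_\e$, which is the first inequality in (\ref{est.general}). By Rellich's theorem $\lambda(\theta)$ is lower semicontinuous, so the infimum $\Lambda$ is attained in $Y^*$.

Let $L^2_0$ be the space of functions in $L^2(Y\setminus S)$ of mean zero, and let $P_0$ be the orthogonal projection onto it. Define
\begin{equation*}
\cC_\theta:H\to L^2_0\times\C^d,\qquad \cC_\theta u=\big(P_0\dv_\theta u,\ \av{u}\big),
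\end{equation*}
and put $W(\theta)=\{u\in H:P_0\dv_\theta u=0\}$ and $N(\theta)=\ker\cC_\theta$. Since the integral of $\dv_\theta u$ over $Y\setminus S$ is $i\theta\cdot\av{u}$, we have
\begin{equation}\label{eq.split}
V(\theta)=\{u\in W(\theta):\theta\cdot\av{u}=0\},\qquad W(0)=V(0),\qquad N(\theta)\subset V(\theta).
\end{equation}
If $\chi\in C_0^\infty(Y)$ equals $1$ near $S$, then for $p\in\C^d$ the periodic extension of
\begin{equation}\label{def.Fp}
F_\chi p=p-\frac1{d-1}\sum_{j=1}^d\frac{\partial}{\partial y_j}\big\{\chi(y)(y_jp-p_jy)\big\}
\end{equation}
belongs to $V(0)$ and has mean $p$.

\begin{lemma}\label{lem.families}
{\rm (i)} Let $\theta_0\in Y^*\setminus\{0\}$. For $\theta$ near $\theta_0$ there are bounded projections $\Pi_\theta$ of $H$ onto $V(\theta)$ that depend smoothly on $\theta$.

{\rm (ii)} For $\theta$ near $0$, the map $\cC_\theta$ has a right inverse $\cR_\theta$ that depends smoothly on $\theta$ and satisfies $\overline{\cR_\theta f}=\cR_{-\theta}\bar f$. The operator $\Pi_\theta=I-\cR_\theta\cC_\theta$ is a projection of $H$ onto $N(\theta)$.
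\end{lemma}

\begin{proof}
The divergence maps $H$ onto $L^2_0$. Together with (\ref{def.Fp}), this shows that $\cC_0$ is onto. Take a right inverse $\cR_0$ that commutes with conjugation, and let $\cR_\theta=\cR_0(\cC_\theta\cR_0)^{-1}$. This proves (ii).

The same construction gives (i) once we know that $\dv_{\theta_0}:H\to L^2(Y\setminus S)$ is onto. This map is a compact perturbation of $\dv$, so its range is closed. If a periodic function $q$ is orthogonal to the range, then $e^{i\theta_0\cdot y}q$ is constant on the connected set $\R^d\setminus(\Z^d+S)$. As $\theta_0\notin2\pi\Z^d$, it follows that $q=0$.
\end{proof}

All our upper bounds come from the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem.localization}
Let $K\subset\Omega$ be compact and $\theta_0\in\R^d$. Let $U(\theta):\C^n\to H$ be linear maps that depend smoothly on $\theta$ and vanish outside a compact subset of $\{|\theta|<1\}$. For small $\e$, consider the functions $f\in L^2(\R^d;\C^n)$ that are supported in $K$ and satisfy
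\begin{equation*}
U(\e\xi)\widehat f(\xi)\in V(\theta_0+\e\xi)\qquad\text{for all }\xi .
\end{equation*}
On this space there is a linear map $f\mapsto u_f\in V_\e$ such that, for every $N$,
\begin{equation*}
\begin{aligned}
\norm{u_f}_{L^2(\Omega)}^2&=\int\norm{U(\e\xi)\widehat f(\xi)}^2\,d\xi+O(\e^N)\norm{f}_{L^2}^2,\\
\cQ_\e(u_f)&=\frac1{\e^2}\int Q_{\theta_0+\e\xi}\big(U(\e\xi)\widehat f(\xi)\big)\,d\xi+O(\e^N)\norm{f}_{L^2}^2 .
\end{aligned}
\end{equation*}
\end{lemma}

From now on, $\varphi$ is a real cut-off function that equals $1$ near $0$ and is supported in a sufficiently small ball.

\section{The Upper Bound for General Obstacles}

In this section we prove Theorem \ref{thm.general}. We begin with the oscillating solenoidal fields that model the streams described in the Introduction. Throughout the paper,
\begin{equation*}
h=\sqrt\e .
\end{equation*}
Let $\eta,\zeta\in\R^d$ and $b\in\C^d$ satisfy $\zeta\cdot\eta=1$ and $b\cdot\eta=0$. For $g\in C_0^\infty(\Omega)$, let $\psi=e^{i\eta\cdot x/h}g$ and
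\begin{equation}\label{def.streams}
\begin{aligned}
f&=-ih\big\{(\zeta\cdot\nabla\psi)b-(b\cdot\nabla\psi)\zeta\big\}\\
&=e^{i\eta\cdot x/h}\big\{gb-ih(\zeta\cdot\nabla g)b+ih(b\cdot\nabla g)\zeta\big\}.
\end{aligned}
\end{equation}
The first expression shows that $\dv f=0$.

\begin{proof}[Proof of Theorem \ref{thm.general}]
Let $\Lambda=\lambda(\theta_0)$ with $\theta_0\in Y^*$, and let $w$ be a corresponding minimizer. Fix a $k$-dimensional space $G\subset C_0^\infty(\Omega)$.

Case 1: $\theta_0\ne0$, or $\theta_0=0$ and $\av{w}=0$. With the projections of Lemma \ref{lem.families}, we have $\Pi_\theta w\in V(\theta)$ and $\Pi_{\theta_0}w=w$. The function $Q_\theta(\Pi_\theta w)$ is smooth and nonnegative, and it vanishes at $\theta_0$. Hence it is $O(|\theta-\theta_0|^2)$. Apply Lemma \ref{lem.localization} with $n=1$ and $U(\theta)=\varphi(\theta)\Pi_{\theta_0+\theta}w$. For $g\in G$ and small $\e$ we obtain
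\begin{equation*}
\cQ_\e(u_g)\le C\norm{g}_{L^2}^2,\qquad \norm{u_g}_{L^2}^2\ge c\norm{g}_{L^2}^2 .
\end{equation*}
By the min-max principle, $\lambda_k^\e-\Lambda\e^{-2}\le C_k$.

Case 2: $\theta_0=0$ and $\av{w}\ne0$. Passing to the real or imaginary part, we may assume that $w$ is real and that $e=\av{w}$ is a unit vector. Choose a real linear map $U_0:\C^d\to V(0)$ with $\av{U_0p}=p$ and $U_0e=w$, and set
\begin{equation*}
U_1(\theta)p=\Pi_\theta U_0p+\cR_\theta(0,p).
\end{equation*}
Then $U_1(\theta)p\in W(\theta)$ has mean $p$, and $U_1(0)=U_0$. Define a Hermitian matrix by $\fn(\theta)[p]=Q_\theta(U_1(\theta)p)$. It is smooth in $\theta$, and $\fn(-\theta)=\overline{\fn(\theta)}$, so $\fn(\theta)[e]$ is even in $\theta$. Moreover $\fn(0)\ge0$ and $\fn(0)[e]=0$, so $\fn(0)e=0$. Therefore
\begin{equation*}
\fn(\theta)[p]\le C\big(|\theta|^2|p|^2+|p'|^2\big),\qquad p'=p-(p\cdot e)e .
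\end{equation*}
Let $f$ be given by (\ref{def.streams}) with $g\in G$, $b=e$, and $\eta=\zeta$ a unit vector orthogonal to $e$. Since $\dv f=0$, (\ref{eq.split}) allows us to apply Lemma \ref{lem.localization} with $U=\varphi U_1$. This gives
\begin{equation*}
\cQ_\e(u_f)\le C\big(\norm{\nabla f}_{L^2}^2+\e^{-2}\norm{f'}_{L^2}^2+\norm{f}_{L^2}^2\big)\le C\Big(\frac1{h^2}+\frac{h^2}{\e^2}\Big)\norm{g}_{L^2}^2=\frac{2C}{\e}\norm{g}_{L^2}^2 .
\end{equation*}
Also $\norm{U_1(\theta)p}\ge|p|$, and $\widehat f$ concentrates where $|\e\xi|=O(h)$. Thus $\norm{u_f}_{L^2}^2\ge\frac12\norm{g}_{L^2}^2$ for small $\e$, and (\ref{est.general}) follows from the min-max principle.
\end{proof}

\section{The Effective Matrix}

Here we reduce the form $\cQ_\e$ to a form in the low frequencies of $u$. In this section and the next, $S$ is regular.

\begin{lemma}\label{lem.matrix}
There is $t_0\in(0,1/2)$ with the following property. For $|\theta|\le2t_0$ and $p\in\C^d$, the form $Q_\theta$ has a unique minimizer $Z(\theta)p$ on $\{u\in W(\theta):\av{u}=p\}$. It is linear in $p$ and smooth in $\theta$. If $\fm(\theta)[p]$ denotes the minimum, then
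\begin{equation}\label{est.Schur}
Q_\theta(u)\ge\fm(\theta)[p]+c\norm{u-Z(\theta)p}^2\qquad\text{for }u\in W(\theta),\ p=\av{u}.
\end{equation}
Moreover, $\fm(-\theta)=\overline{\fm(\theta)}$. If $S=-S$, then $\fm(-\theta)=\fm(\theta)$.
\end{lemma}

\begin{proof}
By Definition \ref{def.regular} (i), $Q_0$ is positive on $N(0)\setminus\{0\}$, and by Rellich's theorem it is $H^1$-coercive there. For small $\theta$ the projections $\Pi_\theta$ and $\Pi_0$ are close in norm. So $\Pi_\theta$ is an isomorphism of $N(0)$ onto $N(\theta)$, and $Q_\theta$ is uniformly coercive on $N(\theta)$. The admissible fields are $\cR_\theta(0,p)+\Pi_\theta z$ with $z\in N(0)$. The Lax--Milgram lemma on the fixed space $N(0)$ gives the minimizer and its smoothness. The minimizer is $Q_\theta$-orthogonal to $N(\theta)$, whence (\ref{est.Schur}). The symmetries follow from the maps $u\mapsto\bar u$ and $u\mapsto u(-\,\cdot\,)$, which take $W(\theta)$ to $W(-\theta)$.
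\end{proof}

Write the Taylor expansion of $\fm$ as
\begin{equation}\label{eq.Taylor}
\fm(\theta)=\fm_0+\fm_1(\theta)+\fm_2(\theta)+O(|\theta|^3),
\end{equation}
with $\fm_j$ homogeneous of degree $j$. The matrices $\fm_0$ and $\fm_2(\theta)$ are real, while $\fm_1(\theta)$ is purely imaginary and vanishes if $S=-S$. We have $\fm_0\ge0$, and the kernel of $\fm_0$ is the complexification $E_\C$ of $E$. Let $P_E$ be the orthogonal projection onto $E_\C$. For $p\in E_\C\setminus\{0\}$, the field $Z(0)p$ is the ground state with mean $p$, and we define a positive form on $E_\C$ by
\begin{equation*}
\rho[p]=\norm{Z(0)p}^2 .
\end{equation*}
If $\theta\cdot p=0$, then $Z(\theta)p\in V(\theta)$ by (\ref{eq.split}). Hence Definition \ref{def.regular} (ii) gives
\begin{equation}\label{est.mpositive}
\fm(\theta)[p]\ge c_0|\theta|^2|p|^2\qquad\text{if }\theta\cdot p=0,\ |\theta|\le2t_0 .
\end{equation}

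\begin{lemma}\label{lem.reduction}
If $|\theta|\le t_0$ and $\theta\cdot p=0$, then
\begin{equation}\label{est.mcoercive}
|\theta|^2|p|^2+|p-P_Ep|^2\le C\,\fm(\theta)[p].
\end{equation}
For $0<t\le t_0$, let $D_t=\{\xi:|\e\xi|<t\}$. Then every $u\in V_\e$ satisfies
\begin{gather}
\frac1{\e^2}\int_{D_t}\fm(\e\xi)[\widehat u]\,d\xi\le\cQ_\e(u),\label{est.red1}\\
\int_{D_t}\Big(|\xi|^2|\widehat u|^2+\frac1{\e^2}|\widehat u-P_E\widehat u|^2\Big)d\xi\le C\cQ_\e(u),\label{est.red2}\\
\bigg|\norm{u}_{L^2(\Omega)}-\Big(\int_{D_t}\rho[P_E\widehat u]\,d\xi\Big)^{1/2}\bigg|\le C_t\,\e\,\cQ_\e(u)^{1/2}.\label{est.red3}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{eq.Taylor}) and (\ref{est.mpositive}),
\begin{equation*}
\fm_0[p]\le2\fm(\theta)[p]-\fm(2\theta)[p]+C|\theta|^2|p|^2\le C\,\fm(\theta)[p].
\end{equation*}
With (\ref{est.mpositive}) this proves (\ref{est.mcoercive}). Now (\ref{est.red1}) and (\ref{est.red2}) follow from (\ref{eq.Plancherel}) and (\ref{est.Schur}).

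Let $v\in V(\theta)$ and $p=\av{v}$. If $|\theta|<t$, then (\ref{est.Schur}) and (\ref{est.mcoercive}) give
\begin{equation*}
\norm{v-Z(0)P_Ep}\le\norm{v-Z(\theta)p}+C|\theta||p|+C|p-P_Ep|\le CQ_\theta(v)^{1/2}.
\end{equation*}
If $\theta\in Y^*$ and $|\theta|\ge t$, then $\norm{v}^2\le(c_0t^2)^{-1}Q_\theta(v)$. We apply these bounds to $v=\widetilde u(\xi)$ and use (\ref{eq.Plancherel}) to get (\ref{est.red3}).
\end{proof}

\section{Asymptotic Expansions of the Eigenvalues}

We now prove Theorem \ref{thm.main}. The two parts are treated separately.

\subsection{Proof of Theorem \ref{thm.main} (i)}
Let $r=1$. We write $p=p_ee+p'$ with $p'\cdot e=0$, and similarly for other vectors, and we abbreviate $\rho=\rho[e]$. The matrix $\fm_0$ is positive definite on $e^\perp$, and $\fm_0^{-1}$ denotes its inverse there. For $\eta\in e^\perp\setminus\{0\}$, $s\in\C$ and $q\in\C^d$ with $q\cdot e=0$, define
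\begin{equation*}
M(\eta;s,q)=\fm_0[q]+2\re\big(s\,\fm_1(\eta)e\cdot\bar q\big)+|s|^2\fm_2(\eta)[e],
\end{equation*}
and
\begin{equation*}
\fa(\eta)=\min_{q\cdot e=q\cdot\eta=0}M(\eta;1,q),\qquad \fb(\eta)=\fm_0^{-1}\eta\cdot\eta,\qquad \zeta(\eta)=\frac{\fm_0^{-1}\eta}{\fb(\eta)} .
\end{equation*}
The functions $\fa$ and $\fb$ are continuous and homogeneous of degree two. Since $e$ is real, $\fm_1(\eta)[e]=0$, and so $\fm(t\eta)[e+tq]=t^2M(\eta;1,q)+O(t^3)$. Thus (\ref{est.mpositive}) yields
\begin{equation}\label{est.apositive}
\fa(\eta)\ge c_0|\eta|^2 .
\end{equation}
The constant in (\ref{eq.main1}) is
\begin{equation}\label{def.kappa}
\kappa=\frac{2\pi\gamma}{\rho},\qquad\text{where}\quad\gamma^2=\min_{\eta\in e^\perp\setminus\{0\}}\frac{\fa(\eta)}{\fb(\eta)}>0 .
\end{equation}
Note that $\zeta(\eta)\cdot\eta=1$, that $\fm_0\zeta(\eta)$ is parallel to $\eta$, and that $\fm_1(\eta)e\cdot\zeta(\eta)$ is purely imaginary. Consequently,
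\begin{equation}\label{eq.Msplit}
M\big(\eta;1,q-\tau\zeta(\eta)\big)=M(\eta;1,q)+\frac{\tau^2}{\fb(\eta)}\qquad\text{if }\tau\in\R,\ q\cdot e=q\cdot\eta=0 .
\end{equation}

\begin{lemma}\label{lem.scalar}
If $|\theta|\le t_0$, $\theta'\ne0$ and $\theta\cdot p=0$, then
\begin{equation*}
\Big(\frac{\theta_e^2}{\fb(\theta')}+\fa(\theta')\Big)|p_e|^2\le(1+C|\theta|)\,\fm(\theta)[p].
\end{equation*}
\end{lemma}

\begin{proof}
The constraint gives $|\theta_e||p_e|\le|\theta||p'|$. By (\ref{eq.Taylor}) and (\ref{est.mcoercive}),
\begin{equation*}
\begin{aligned}
\big|\fm(\theta)[p]-M(\theta';p_e,p')\big|
&\le C\big(|\theta||p'|^2+|\theta|^2|p||p'|+|\theta|^3|p|^2+|\theta_e||p_e|(|p'|+|\theta||p_e|)\big)\\
&\le C|\theta|\big(|p'|^2+|\theta|^2|p|^2\big)\le C|\theta|\,\fm(\theta)[p].
\end{aligned}
\end{equation*}
We may assume $p_e=1$. Then $p'=q-\theta_e\zeta(\theta')$ with $q\cdot e=q\cdot\theta'=0$, and the claim follows from (\ref{eq.Msplit}).
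\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}, Part {\rm (i)}]
Step 1: The upper bound. Fix $0<L<\ell_e(\Omega)$. Then $\Omega$ contains an open cylinder $I\times\Sigma$, where $I$ is an interval in the direction $e$ with $|I|>L$ and $\Sigma$ is a ball in $e^\perp$. Choose a nonzero $g_1\in C_0^\infty(I)$ with $\int|g_1'|^2\le(\pi/L)^2\int|g_1|^2$. Let $G$ be a $k$-dimensional space of functions $g_1(x_e)g_2(x')$ with $g_2\in C_0^\infty(\Sigma)$.

By homogeneity, there is $\eta\in e^\perp$ with
\begin{equation*}
\fa(\eta)=\gamma^2\fb(\eta),\qquad \fb(\eta)=\frac{\pi}{\gamma L}.
\end{equation*}
Let $q$ attain the minimum in $\fa(\eta)$. For $g\in G$, define $f$ by (\ref{def.streams}) with $\zeta=\zeta(\eta)$ and $b=e+hq$. Writing $\xi=\eta/h+\sigma$, we have $\e\xi=h\eta+h^2\sigma$ and
\begin{equation*}
\widehat f_e(\xi)=\widehat g(\sigma)+O(h),\qquad \widehat f\,'(\xi)=h\,\widehat g(\sigma)(q-\sigma_e\zeta)+O(h^2),
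\end{equation*}
with errors that decay rapidly in $\sigma$. Apply Lemma \ref{lem.localization} with $\theta_0=0$ and $U=\varphi Z$. By (\ref{eq.Taylor}), (\ref{eq.Msplit}) and dominated convergence, $\norm{u_f}_{L^2}^2\to\rho\norm{g}_{L^2}^2$ and
\begin{equation*}
\begin{aligned}
\lim_{\e\to0}\e\,\cQ_\e(u_f)&=\int M(\eta;1,q-\sigma_e\zeta)\,|\widehat g(\sigma)|^2\,d\sigma\\
&=\fa(\eta)\norm{g}_{L^2}^2+\frac{\norm{\partial_eg}_{L^2}^2}{\fb(\eta)}\le\frac{2\pi\gamma}{L}\norm{g}_{L^2}^2 .
\end{aligned}
\end{equation*}
The convergence is uniform on the unit sphere of $G$. Letting $L\uparrow\ell_e(\Omega)$, we conclude that
\begin{equation}\label{est.upper1}
\limsup_{\e\to0}\e\big(\lambda_k^\e-\Lambda\e^{-2}\big)\le\frac{\kappa}{\ell_e(\Omega)} .
\end{equation}

Step 2: Choice of a multiplier. Fix $L>\ell_e(\overline\Omega)$ and a small $\delta>0$. We claim that there is a function $\omega$ on $e^\perp$, which is the Fourier transform of a function in $C_0^\infty(e^\perp)$, such that
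\begin{equation}\label{est.multiplier}
|\omega|^2\fb\le1\qquad\text{and}\qquad\frac{\pi^2}{L^2}|\omega|^2+\fa\ge\frac{2\pi\gamma}{L}-\delta\qquad\text{on }e^\perp .
\end{equation}
Indeed, since $\fa\ge\gamma^2\fb$, the continuous function $\omega_0=\min\{1/\fb,\,2\gamma L/\pi\}^{1/2}$ satisfies (\ref{est.multiplier}) with $\delta=0$. By (\ref{est.apositive}), the second inequality is automatic outside a compact set. We may therefore find $\omega_1\in C_0^\infty(e^\perp)$ with $\sup|\omega_1|^2\fb<1$ that satisfies the second inequality with $\delta/2$. Fourier transforms of test functions are dense in the Schwartz space, and any such function close enough to $\omega_1$ will do.

Step 3: The lower bound. Let $u$ be an eigenfunction for $\lambda_1^\e$ with $\norm{u}_{L^2}=1$. By Theorem \ref{thm.general}, $\cQ_\e(u)\le C/\e$. Fix $t\in(0,t_0]$. Lemma \ref{lem.reduction} gives
\begin{equation}\label{est.mass}
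\rho\int_{D_t}|\widehat u_e|^2\,d\xi=1+o(1),\qquad\int_{D_t}|\xi|^2|\widehat u|^2\,d\xi\le\frac C\e .
\end{equation}
By (\ref{est.red1}) and Lemma \ref{lem.scalar},
\begin{equation}\label{est.lowerform}
(1+Ct)\,\e\,\cQ_\e(u)\ge\int_{D_t}\Big(\frac{\xi_e^2}{\fb(h\xi')}+\fa(h\xi')\Big)|\widehat u_e|^2\,d\xi .
\end{equation}
Let $\phi\in C_0^\infty(\R^d)$ be nonnegative with integral one, and define $g$ by
\begin{equation*}
\widehat g(\xi)=\omega(h\xi')\,\widehat\phi(\e^{3/4}\xi)\,\widehat u_e(\xi).
\end{equation*}
Then $g$ is smooth and supported within distance $Ch$ of $\overline\Omega$. By compactness, for small $\e$ this neighborhood contains no segment of length $L$ parallel to $e$. The one-dimensional Poincar\'e inequality, applied on the lines parallel to $e$, gives
\begin{equation}\label{est.chord}
\norm{\partial_eg}_{L^2}^2\ge\frac{\pi^2}{L^2}\norm{g}_{L^2}^2 .
\end{equation}
Outside $D_t$ we have $|\xi||\widehat\phi(\e^{3/4}\xi)|=o(1)$ uniformly, because $\widehat\phi$ decays rapidly. Also $0\le1-|\widehat\phi(\e^{3/4}\xi)|^2\le C\e^{3/2}|\xi|^2$ for all $\xi$. In view of (\ref{est.multiplier}) and (\ref{est.mass}), this implies
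\begin{equation*}
\norm{\partial_eg}_{L^2}^2\le\int_{D_t}\frac{\xi_e^2|\widehat u_e|^2}{\fb(h\xi')}\,d\xi+o(1),\qquad
\norm{g}_{L^2}^2\ge\int_{D_t}|\omega(h\xi')|^2|\widehat u_e|^2\,d\xi-o(1).
\end{equation*}
Combining these bounds with (\ref{est.lowerform}) and (\ref{est.chord}), we arrive at
\begin{equation*}
\begin{aligned}
(1+Ct)\,\e\,\cQ_\e(u)&\ge\int_{D_t}\Big(\frac{\pi^2}{L^2}|\omega(h\xi')|^2+\fa(h\xi')\Big)|\widehat u_e|^2\,d\xi-o(1)\\
&\ge\frac1\rho\Big(\frac{2\pi\gamma}{L}-\delta\Big)-o(1).
\end{aligned}
\end{equation*}
Let first $\e\to0$, and then $t\to0$, $\delta\to0$ and $L\downarrow\ell_e(\overline\Omega)$. We obtain
\begin{equation}\label{est.lower1}
\liminf_{\e\to0}\e\big(\lambda_1^\e-\Lambda\e^{-2}\big)\ge\frac{\kappa}{\ell_e(\overline\Omega)} .
\end{equation}
For convex $\Omega$, a dilation about an interior point shows that $\ell_e(\overline\Omega)=\ell_e(\Omega)$. Hence (\ref{est.upper1}) and (\ref{est.lower1}) prove (\ref{eq.main1}).
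\end{proof}

\subsection{Proof of Theorem \ref{thm.main} (ii)}
Suppose that $r=d$, or that $r\ge2$ and $S=-S$. In both cases,
\begin{equation}\label{eq.m1zero}
\fm_1(\theta)[p]=0\qquad\text{whenever }\theta\cdot p=0 .
\end{equation}
This is clear if $S=-S$. If $r=d$, then $\fm_0=0$, and (\ref{eq.m1zero}) holds because $\fm(t\theta)[p]\ge0$ for small $t$ of either sign. It now follows from (\ref{est.mpositive}) that $\fm_2(\xi)[p]\ge c_0|\xi|^2|p|^2$ for $p\in E_\C$ with $\xi\cdot p=0$. We define $\nu_1\le\nu_2\le\cdots$ as the min-max values of
\begin{equation}\label{def.effective}
\frac{\int\fm_2(\xi)[\widehat v(\xi)]\,d\xi}{\int_\Omega\rho[v]\,dx}\qquad\text{on}\qquad\mathcal V=\{v\in H^1_0(\Omega;E_\C):\dv v=0\}.
\end{equation}
The entries of $\fm_2(\xi)$ are real quadratic forms in $\xi$. So the numerator is a quadratic form in $\nabla v$ with constant coefficients, and it is coercive on $\mathcal V$. The space $\mathcal V$ has infinite dimension because $r\ge2$.

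\begin{proof}[Proof of Theorem \ref{thm.main}, Part {\rm (ii)}]
Step 1: The upper bound. For $v\in\mathcal V\cap C_0^\infty(\Omega)$, apply Lemma \ref{lem.localization} with $\theta_0=0$ and $U=\varphi Z$. By (\ref{eq.Taylor}) and (\ref{eq.m1zero}),
\begin{equation*}
\cQ_\e(u_v)\to\int\fm_2(\xi)[\widehat v]\,d\xi,\qquad\norm{u_v}_{L^2}^2\to\int_\Omega\rho[v]\,dx .
\end{equation*}
Since $\Omega$ is convex, dilation and mollification show that such fields are dense in $\mathcal V$. Therefore $\limsup(\lambda_k^\e-\Lambda\e^{-2})\le\nu_k$.

Step 2: The lower bound. Take a sequence $\e\to0$ along which $\lambda_k^\e-\Lambda\e^{-2}$ converges to its lower limit $\nu$. We may assume that the first $k$ orthonormal eigenfunctions $u_j^\e$ converge weakly in $L^2$ to limits $v_j$. Given $\alpha\in\C^k$ with $|\alpha|=1$, let $u^\e=\sum\alpha_ju_j^\e$ and $v=\sum\alpha_jv_j$. Then $\limsup\cQ_\e(u^\e)\le\nu$. The supports lie in $\overline\Omega$, so $\widehat{u^\e}\to\widehat v$ locally uniformly.

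By (\ref{est.red2}), $v$ belongs to $H^1(\R^d)$ and takes values in $E_\C$. It is solenoidal and vanishes outside $\overline\Omega$, so $v\in\mathcal V$. The same estimate shows that the integral of $|\widehat{u^\e}|^2$ over $D_{t_0}\cap\{|\xi|>A\}$ is at most $CA^{-2}$. Hence (\ref{est.red3}) gives $\int_\Omega\rho[v]=1$.

The integrand in (\ref{est.red1}) is nonnegative, and $\fm_0\ge0$. Using (\ref{eq.Taylor}) and (\ref{eq.m1zero}), we get for every $A>0$
\begin{equation*}
\nu\ge\liminf_{\e\to0}\frac1{\e^2}\int_{|\xi|\le A}\fm(\e\xi)[\widehat{u^\e}]\,d\xi\ge\int_{|\xi|\le A}\fm_2(\xi)[\widehat v]\,d\xi .
\end{equation*}
Let $A\to\infty$. Thus $v_1,\dots,v_k$ span a $k$-dimensional subspace of $\mathcal V$ on which the quotient (\ref{def.effective}) is at most $\nu$. This proves $\nu_k\le\nu$.
\end{proof}

\begin{remark}\label{rmk.nonconvex}
The bounds (\ref{est.upper1}) and (\ref{est.lower1}) hold for every bounded domain. So (\ref{eq.main1}) is valid whenever $\ell_e(\Omega)=\ell_e(\overline\Omega)$, and $\lambda_k^\e-\Lambda\e^{-2}$ is always of exact order $\e^{-1}$ when $r=1$. In part (ii), convexity was used only to identify $\mathcal V$ and for the density of test fields. If $r=d$, it is enough that $\Omega$ be Lipschitz \cite[Section III.4]{Galdi11}.
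\end{remark}

\section{Small Obstacles}

It remains to prove Theorem \ref{thm.small}. We may assume that $T$ lies in the open unit ball $B_1$, and we let $S=aT$ with $a\le1/8$. In this section the constants depend only on $d$ and $T$. Put
\begin{equation*}
s=a^{d-2}\ \text{ if }d\ge3,\qquad s=|\ln a|^{-1}\ \text{ if }d=2,
\end{equation*}
and define a real symmetric matrix $\fr$, the inverse of the permeability, by
\begin{equation*}
\fr[p]=\min\{\norm{\nabla u}^2:u\in V(0),\ \av{u}=p\}.
\end{equation*}
We use the Poincar\'e inequality $2\pi\norm{u-\av{u}}\le\norm{\nabla u}$ on the torus, and the well-known inequality $s\norm{u}^2\le C\norm{\nabla u}^2$ for $u\in H$ (see \cite{Allaire91a}). The limit in the next lemma is due to G. Allaire \cite{Allaire91b}; we include a short proof.

\begin{lemma}\label{lem.small}
{\rm (i)} We have $\fr[p]\le Cs|p|^2$ and $\lambda(0)\le Cs$. If $d\ge3$, then $s^{-1}\fr\to R$ as $a\to0$.

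{\rm (ii)} There is a linear map $\cB:L^2_0\to H$, commuting with conjugation, such that
\begin{equation*}
\dv\cB g=g,\qquad\av{\cB g}=0,\qquad\norm{\cB g}+\norm{\nabla\cB g}\le C\norm{g}_{L^2(Y\setminus S)} .
\end{equation*}
If $T=-T$, then $\cB$ can be chosen to map even functions to odd fields.
\end{lemma}

\begin{proof}
(i) There is $\chi\in C_0^\infty(Y)$ with $\chi=1$ on $B_a$ and $\int(|\nabla\chi|^2+|y|^2|\nabla^2\chi|^2)\le Cs$. One takes a cut-off at scale $a$ if $d\ge3$, and a logarithmic cut-off if $d=2$. The fields (\ref{def.Fp}) then satisfy $\norm{\nabla F_\chi p}^2\le Cs|p|^2$, which gives both bounds.

Let $d\ge3$. By cutting off and correcting the divergence on a large annulus, we see that compactly supported fields suffice in (\ref{def.resistance}). Such a field $U$ has integral zero, and testing with $p-U(y/a)$ gives $\limsup s^{-1}\fr[p]\le R[p]$. Conversely, let $u_a$ attain $\fr[p]$, and put $U_a(z)=p-u_a(az)$ on $Y/a$. Then $U_a$ has mean zero and $\int|\nabla U_a|^2=s^{-1}\fr[p]\le C$. By the Sobolev inequality, $U_a$ is bounded in $L^{2d/(d-2)}$. Every weak limit is admissible in (\ref{def.resistance}), so $\liminf s^{-1}\fr[p]\ge R[p]$.

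(ii) Extend $g$ by zero to $S$. Let $U$ be the periodic field $\nabla\Delta^{-1}g$ minus its average over $B_{2a}$, so that $\dv U=g$ and $\norm{\nabla U}=\norm{g}$. Let $\chi_a\in C_0^\infty(B_{2a})$ equal $1$ on $B_a$, with $|\nabla\chi_a|\le C/a$. By the Poincar\'e inequality in $B_{2a}$, we have $\norm{\nabla(\chi_aU)}\le C\norm{g}$. The function $\dv(\chi_aU)$ vanishes on $S$ and has integral zero. Hence it equals $\dv U_1$ for some $U_1\in H^1_0(B_{2a}\setminus S)$ with $\norm{\nabla U_1}\le C\norm{g}$.

The field $u=(1-\chi_a)U+U_1$ belongs to $H$ and satisfies $\dv u=g$. Moreover, $s|\av{u}|^2\le C\norm{\nabla u}^2\le C\norm{g}^2$. Thus $\cB g=u-F_\chi\av{u}$ has the required properties. If $T=-T$, we replace $\cB g(y)$ by $\frac12\{\cB g(y)-\cB\check g(-y)\}$, where $\check g(y)=g(-y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.small}]
Let $\mu=\lambda(0)$. In this proof we form $Q_\theta$ with $\mu$ in place of $\Lambda$; Step 3 will show that the two numbers agree.

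Step 1: The periodic problem. For small $a$ we have $\mu\le Cs\le1$. So $Q_0(v)\ge\frac12\norm{\nabla v}^2$ if $\av{v}=0$, and condition (i) of Definition \ref{def.regular} holds. Let $Z_0p$ minimize $Q_0$ among the fields in $V(0)$ with mean $p$, and let $\fm_0[p]$ be the minimum. The field $Z_0p$ is real if $p$ is real, and it is even if $T=-T$. For any $v\in H$ with mean $p$,
\begin{equation*}
\Big(1-\frac{\mu}{4\pi^2}\Big)\norm{\nabla v}^2-\mu|p|^2\le Q_0(v)\le\norm{\nabla v}^2-\mu|p|^2 .
\end{equation*}
It follows that
\begin{equation}\label{est.m0}
\fm_0=\fr-\mu I+O(s^2),\qquad\norm{\nabla Z_0p}^2\le Cs|p|^2,\qquad|p|^2\le\norm{Z_0p}^2\le(1+Cs)|p|^2 .
\end{equation}
The least eigenvalue of $\fm_0$ is zero. So for $d\ge3$, Lemma \ref{lem.small} gives
\begin{equation}\label{eq.m0limit}
s^{-1}\mu\to R_1,\qquad s^{-1}\fm_0\to R-R_1I\qquad\text{as }a\to0 .
\end{equation}
In case (c) and for small $a$, the kernel of $\fm_0$ is therefore spanned by one real unit vector $e$, and $\fm_0[p]\ge cs|p'|^2$.

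Step 2: Comparison of $W(\theta)$ with $V(0)$. Since $P_0$ annihilates constants, the $L^2$ norm of $P_0(\theta\cdot u)$ is at most $|\theta|\norm{\nabla u}$. Hence, for $|\theta|\le\theta_*$ with $\theta_*>0$ independent of $a$, the map
\begin{equation*}
u\mapsto v=u+\cB P_0(i\theta\cdot u)
\end{equation*}
is a bijection of $W(\theta)$ onto $V(0)$. It preserves the mean, and $\norm{u-v}_{H^1(Y)}\le C|\theta|\norm{\nabla v}$. We expand
\begin{equation*}
Q_\theta(u)=Q_0(u)+2\re\,(\nabla u,\,iu\otimes\theta)+|\theta|^2\norm{u}^2
\end{equation*}
in terms of $v$. Note that $\nabla u$ has mean zero, and that $|Q_0(v,z)|\le C\norm{\nabla v}\norm{\nabla z}$ if $\av{z}=0$. This gives
\begin{equation}\label{eq.transfer}
Q_\theta(u)=Q_0(v)+J_\theta(v)+|\theta|^2\norm{u}^2+O\big(|\theta|^2\norm{\nabla v}^2\big),
\end{equation}
where
\begin{equation*}
J_\theta(v)=2\re\big\{(\nabla v,\,iv\otimes\theta)-Q_0\big(v,\cB P_0(i\theta\cdot v)\big)\big\}.
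\end{equation*}
The Hermitian form $J_\theta$ satisfies $|J_\theta(v_1,v_2)|\le C|\theta|\norm{\nabla v_1}\norm{\nabla v_2}$. It vanishes on complex multiples of real fields. If $T=-T$, it also vanishes on even fields.

Write $v=Z_0p+z$ with $p=\av{u}$. Then $\av{z}=0$, and $Q_0(v)=\fm_0[p]+Q_0(z)\ge\fm_0[p]+\frac12\norm{\nabla z}^2$. By (\ref{est.m0}),
\begin{equation*}
|J_\theta(v)-J_\theta(Z_0p)|+|\theta|^2\norm{\nabla v}^2\le C|\theta|\big(\sqrt s\,|p|+\norm{\nabla z}\big)\norm{\nabla z}+Cs|\theta|^2|p|^2 .
\end{equation*}
After decreasing $\theta_*$ if necessary, we absorb the terms containing $z$ and obtain
\begin{equation}\label{est.transfer}
Q_\theta(u)\ge\fm_0[p]+J_\theta(Z_0p)+(1-Cs)|\theta|^2\norm{u}^2 .
\end{equation}

Step 3: Regularity. Let $u\in V(\theta)$ with $0<|\theta|\le\theta_*$, so that $\theta\cdot p=0$. In case (a), this forces $p$ to be a multiple of a real vector, and so $J_\theta(Z_0p)=0$. In case (b), $Z_0p$ is even, and again $J_\theta(Z_0p)=0$. In case (c), we have $J_\theta(Z_0e)=0$, and therefore
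\begin{equation*}
|J_\theta(Z_0p)|\le Cs|\theta||p||p'|\le\fm_0[p]+Cs|\theta|^2|p|^2 .
\end{equation*}
In all three cases, (\ref{est.transfer}) gives
\begin{equation}\label{est.band}
\lambda(\theta)\ge\mu+(1-Cs)|\theta|^2 .
\end{equation}
For any $\theta\in Y^*$, Fourier series show that $\lambda(\theta)\ge|\theta|^2$. Since $\mu\le Cs$, (\ref{est.band}) holds for $|\theta|\ge\theta_*$ as well, with a larger $C$. Thus $S$ is regular for small $a$, with $c_0=1-Cs$, and $\Lambda=\mu$. In cases (a) and (b), every possible value of $r$ is covered by Theorem \ref{thm.main}. In case (c) we have seen that $r=1$.

Step 4: The constants. Let $p\in E_\C$, $\theta\ne0$ and $\theta\cdot p=0$. As in Step 3, $J_\theta(Z_0p)=0$. Applying (\ref{eq.transfer}) with $v=Z_0p$, we get $\fm(\theta)[p]\le(1+Cs)|\theta|^2|p|^2$ for small $\theta$. With (\ref{est.mpositive}) and (\ref{est.m0}), this shows that
\begin{equation}\label{est.m2}
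\fm_2(\theta)[p]=(1+O(s))|\theta|^2|p|^2,\qquad\rho[p]=(1+O(s))|p|^2 .
\end{equation}
In case (c), it follows from (\ref{est.apositive}) and $\fa(\eta)\le\fm_2(\eta)[e]$ that $\fa(\eta)=(1+O(s))|\eta|^2$. Hence $\gamma^2$ is $1+O(s)$ times the least eigenvalue of $\fm_0$ on $e^\perp$. Now (\ref{eq.small}) and the convergence of $E$ follow from (\ref{def.kappa}) and (\ref{eq.m0limit}).

Finally, if $T$ has the symmetries of $Y$, then $T=-T$, and $E$ is invariant under a group that acts irreducibly on $\R^d$. So $r=d$. By (\ref{est.m2}), the quotient (\ref{def.effective}) equals $(1+O(s))\int|\nabla v|^2/\int|v|^2$, which proves the last assertion.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem.localization}}

We superpose exact Bloch waves, cut off the result, and correct its divergence along chains of cells.

\begin{proof}[Proof of Lemma \ref{lem.localization}]
Define
\begin{equation*}
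u^0(x)=\int\big(U(\e\xi)\widehat f(\xi)\big)(x/\e)\,e^{i(\theta_0/\e+\xi)\cdot x}\,d\xi .
\end{equation*}
This field is solenoidal and vanishes on $\e(\Z^d+S)$. The quasimomenta involved lie in a single period cell. So by Parseval's identity, $u^0$ satisfies both formulas of the lemma without error terms, with the $L^2$ norm taken over $\R^d$. In particular, $\norm{u^0}_{H^1(\R^d)}\le C\e^{-1}\norm{f}_{L^2}$. It is therefore enough to find $u_f\in V_\e$, linear in $f$, with $\norm{u_f-u^0}_{H^1(\R^d)}\le C_N\e^N\norm{f}_{L^2}$ for all $N$.

For $z\in\Z^d$ we have the identity in $H^1(Y)$
\begin{equation*}
u^0(\e(z+\cdot))=e^{i\theta_0\cdot z}\,\e^{-d}\int\mathcal K(z-x/\e)f(x)\,dx,
\end{equation*}
where $\mathcal K$ is the inverse Fourier transform in $\theta$ of $e^{i(\theta_0+\theta)\cdot y}U(\theta)$. It is a Schwartz function with values in the linear maps from $\C^n$ to $H^1(Y)$. Hence the $H^1$ norm of $u^0$ outside any fixed neighborhood of $K$ is $O(\e^N)\norm{f}_{L^2}$. Choose a connected open set $\Omega'$ with $K\subset\Omega'\Subset\Omega$, and a function $\chi\in C_0^\infty(\Omega')$ equal to $1$ near $K$. Then
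\begin{equation*}
\norm{\chi u^0-u^0}_{H^1(\R^d)}+\norm{g}_{L^2}\le C_N\e^N\norm{f}_{L^2},\qquad\text{where }g=\dv(\chi u^0).
\end{equation*}
The function $g$ has integral zero and vanishes on the obstacles.

Let $\mathcal Z$ be the set of $z\in\Z^d$ such that $\e(z+Y)$ meets $\Omega'$, and let $m\le C\e^{-d}$ be its cardinality. For small $\e$ these cells lie in $\Omega$. Since $\Omega'$ is open and connected, any two of them are joined by a chain of at most $m$ such cells in which consecutive ones share a face. Let $1_z$ be the characteristic function of $\e(z+Y\setminus S)$, and let $g_z$ be the average of $g$ over this set. Fix $z_0\in\mathcal Z$. As $\sum g_z=0$, we have
\begin{equation*}
g=\sum_{z\in\mathcal Z}(g-g_z)1_z+\sum_{z\in\mathcal Z}g_z(1_z-1_{z_0}).
\end{equation*}
Writing each difference $1_z-1_{z_0}$ as a telescoping sum along a chain, we decompose $g$ into at most $2m^2$ functions. Each of them has integral zero and $L^2$ norm at most $C\norm{g}_{L^2}$, and is supported in the fluid part of one cell or of two adjacent cells. Up to scaling and translation, these are finitely many Lipschitz domains. We solve the divergence equation with zero boundary values in each domain and add the solutions. This gives a field $v\in H^1_0(\Omega;\C^d)$ that vanishes on the obstacles, depends linearly on $g$, and satisfies
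\begin{equation*}
\dv v=g,\qquad\norm{v}_{H^1}\le Cm^2\norm{g}_{L^2}\le C\e^{-2d}\norm{g}_{L^2}.
\end{equation*}
Since $N$ is arbitrary, $u_f=\chi u^0-v$ has the required properties.
\end{proof}

\end{document}
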